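# A short proof that the Bialy–Mironov system is of Egorov type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy and Mironov proved that the quasilinear system describing polynomial integrals of geodesic flows on the 2-torus is of Egorov type. We give a self-contained one-page proof for all degrees. It uses the count of zeros of a polynomial, the inverse function theorem and the equality of mixed partial derivatives. The Pavlov–Tsarev criterion and its non-splitting hypothesis are not needed, and the semi-Hamiltonian property is a conclusion instead of an input. We also derive the consequences in degrees three and four.

## 1. Statement and earlier proofs

### The system

Consider the metric $\Lambda(x,y)(dx^2+dy^2)$ with $\Lambda>0$, its Hamiltonian $H=(p_1^2+p_2^2)/(2\Lambda)$, and a real form of degree $n\ge2$,
$$F=\sum_{j=0}^n a_j(x,y)\,p_1^{n-j}p_2^j .$$
If $F$ is a first integral on a torus, then by Kolokoltsov's theorem [K] the sums
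$$c_1=a_{n-1}-a_{n-3}+\cdots,\qquad c_2=a_n-a_{n-2}+\cdots$$
are constant. Fix $c_1,c_2$ and use these relations to eliminate $a_{n-1},a_n$. The condition $\dot F=0$ becomes the system of $n$ equations studied in [BM]:
$$A(U)U_x+B(U)U_y=0,\qquad U=(a_0,\dots,a_{n-2},\Lambda).\tag{1}$$

A point $U$ is *hyperbolic* if $\det(B-\lambda A)$ has degree $n$ and has $n$ distinct real roots $\lambda_1,\dots,\lambda_n$. *Riemann invariants* are local coordinates $r_1,\dots,r_n$ on $U$-space in which (1) reads $(r_k)_x+\lambda_k(r_k)_y=0$. Write $\partial_k=\partial/\partial r_k$.

A nondegenerate diagonal metric $\sum g_k\,dr_k^2$ is *associated* with the system if its Christoffel symbols satisfy
$$\Gamma^k_{kj}=\frac{\partial_jg_k}{2g_k}=\frac{\partial_j\lambda_k}{\lambda_j-\lambda_k}\qquad(j\ne k).\tag{2}$$
The system is *semi-Hamiltonian* if such a metric exists locally. The metric is *of Egorov type* if $g_k=\partial_kP$ for some function $P$. In that case, with $g_k=H_k^2$, the rotation coefficients $\partial_jH_k/H_j=\partial_j\partial_kP/(2H_jH_k)$ are symmetric.

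### The theorem

Put $z=x+iy$ and $w=p_1+ip_2$. On the level $H=\frac12$ we have $\bar w=\Lambda/w$, so $F$ becomes a Laurent polynomial
$$f(w)=F\Big(\frac{w+\Lambda/w}{2},\frac{w-\Lambda/w}{2i}\Big)=b_nw^n+b_{n-2}w^{n-2}+\dots+b_{-n}w^{-n},$$
whose coefficients are functions of $U$. The leading coefficient is the constant
$$c:=b_n=(2i)^{-n}F(i,1)=(2i)^{-n}(c_2+ic_1).$$
Assume $c\neq0$. The degenerate case $c=0$ is settled in Remark 1. Define
$$v=\frac{b_{n-2}}{nc},\qquad P=\Lambda+\operatorname{Re}v,\qquad Q=\operatorname{Im}v,\qquad R=\Lambda-\operatorname{Re}v .$$

**Theorem** ([BM, Theorems 1 and 2], stated there with the normalisation $c_1=0$).

*(a) System (1) has the conservation laws*
$$P_x+Q_y=0,\qquad Q_x+R_y=0.\tag{3}$$

*(b) Near every hyperbolic point, (1) has Riemann invariants, all $\partial_kP$ are nonzero, and $\sum\partial_kP\,dr_k^2$ is an associated metric. Every associated metric takes this form after a reparametrisation of each $r_k$. Thus (1) is semi-Hamiltonian and its metric is of Egorov type.*

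### Earlier proofs

The proof in [BM] has three ingredients.

1. The system is semi-Hamiltonian. This is quoted from Bialy [B], on the basis that (1) has both Riemann invariants and a full system of $n$ conservation laws.
2. The laws (3) hold. In [BM] they come from long alternating sums of the equations, treated separately for even and odd $n$.
3. The criterion of Pavlov and Tsarev [PT, Theorem 1] applies: a diagonalisable semi-Hamiltonian system which is *non-splitting* ($\partial_j\lambda_k\ne0$ for $j\ne k$) is Egorov if and only if it has a pair of conservation laws of the form (3).

The proof of that criterion takes the Lamé coefficients $H_k$ supplied by ingredient 1 and works with the adjoint linear system for the rotation coefficients. It uses non-splitting to exclude $\partial_kP=0$.

The shortest earlier treatment I know is that of Agapov [A], which also allows a magnetic field. He obtains ingredient 2 from a single Fourier coefficient. Without magnetic field, the same identity appears in complex form in Taimanov [T, §3]. Agapov still relies on ingredients 1 and 3, and non-splitting is not checked in [A] or [BM].

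### What is new

The contribution is a proof that dispenses with ingredients 1 and 3. Steps 1 and 2 below are the known short computation. In Step 3, one substitution yields the Riemann invariants and the nondegeneracy of the metric at every hyperbolic point. In Step 4, formula (2) follows from the fact that a square has zero derivative where it vanishes. There is no need for a full system of conservation laws, a metric known to exist beforehand, an adjoint system, or a non-splitting assumption.

Two ideas in Step 3 are borrowed. The use of critical values as Riemann invariants is standard; for geodesic flows see [BM1, B]. Equation (6) is a Loewner equation, in the sense familiar from Gibbons and Tsarev [GT]. Such equations are usually followed by a computation of their compatibility conditions, the Gibbons–Tsarev system, as in [PT2, TZ]. We do not need that computation either.

## 2. Proof of the theorem

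**Step 1. The system as one identity.** On $H=\frac12$, Hamilton's equations are $\Lambda\dot z=w$ and $\Lambda\dot w=\Lambda_{\bar z}$. Hence on this level
$$\Lambda\dot F=wf_z+(\Lambda/w)f_{\bar z}+\Lambda_{\bar z}f_w .$$
A homogeneous form, or a Laurent polynomial, vanishes identically if it vanishes on the circle $|w|^2=\Lambda$. So (1) is equivalent to the following identity in $w$:
$$w^2f_z+\Lambda f_{\bar z}+\Lambda_{\bar z}\,wf_w=0.\tag{4}$$
The equivalence is pointwise: it holds for each triple of values $(U,U_x,U_y)$.

**Step 2. The conservation laws.** Since $b_n=c$ is constant, the coefficient of $w^n$ in (4) is $(b_{n-2})_z+nc\Lambda_{\bar z}$. Therefore
$$v_z+\Lambda_{\bar z}=0.\tag{5}$$
The real and imaginary parts of (5) are the equations (3). This proves (a).

**Step 3. Substitute an eigenvector.** Near a hyperbolic point choose smooth nonzero vector fields $X_k$ on $U$-space with $BX_k=\lambda_kAX_k$. They act on $f$ by differentiating its coefficients. Write
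$$\lambda_k=\tan\theta_k,\quad |\theta_k|<\pi/2,\qquad w_k=\sqrt\Lambda\,e^{i\theta_k}.$$
The values $(U_x,U_y)=(-\lambda_kX_k,\,X_k)$ satisfy (1), and hence (3) and (4). For these values $U_z=-\frac12(\lambda_k+i)X_k$ and $U_{\bar z}=-e^{2i\theta_k}U_z$. So (4) becomes
$$(w^2-w_k^2)\,X_kf=e^{2i\theta_k}\,(X_k\Lambda)\;wf_w.\tag{6}$$

First, $X_k\Lambda\neq0$. Otherwise (6) gives $X_kf=0$. Then the form $X_kF$ vanishes on the circle $|w|^2=\Lambda$, so all $X_ka_j$ vanish too, and $X_k=0$.

Now (6) shows that the $2n$ distinct points $\pm w_1,\dots,\pm w_n$ are zeros of $w^{n+1}f_w$. This is a polynomial of degree $2n$, so these zeros are simple. By (6) again, $(X_kf)(w_j)$ is zero for $j\ne k$ and nonzero for $j=k$.

Put $r_j=f(w_j)$, which is real because $|w_j|^2=\Lambda$. Since $f_w(w_j)=0$, the chain rule gives $X_kr_j=(X_kf)(w_j)$. The matrix $(X_kr_j)$ is therefore diagonal and invertible. So the $r_j$ are local coordinates, and each $\partial_k$ is a nonzero multiple of the eigenvector $X_k$. In other words, the $r_j$ are Riemann invariants. Moreover $\partial_k\Lambda\ne0$.

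**Step 4. Differentiate a square.** The same substitution in (3) gives
$$\partial_kQ=\lambda_k\,\partial_kP,\qquad \partial_kR=\lambda_k^2\,\partial_kP .$$
Since $P+R=2\Lambda$, we get $\partial_kP=2\,\partial_k\Lambda/(1+\lambda_k^2)\ne0$. Also, for every constant $t$,
$$\partial_k\,(R-2tQ+t^2P)=(\lambda_k-t)^2\,\partial_kP .$$
Mixed partial derivatives commute, so for $j\neq k$,
$$\partial_j\big[(\lambda_k-t)^2\partial_kP\big]=\partial_k\big[(\lambda_j-t)^2\partial_jP\big].$$
Fix a point and take for $t$ the value of $\lambda_j$ there. The right side vanishes at that point, and so
$$2(\lambda_k-\lambda_j)\,\partial_j\lambda_k\,\partial_kP+(\lambda_k-\lambda_j)^2\,\partial_j\partial_kP=0 .$$
This is (2) for $g_k=\partial_kP$.

Finally, any other solution of (2) is locally $g_k=\varphi_k(r_k)\,\partial_kP$ with $\varphi_k\ne0$. In the Riemann invariants $\rho_k=\int\varphi_k\,dr_k$, that metric is $\sum(\partial P/\partial\rho_k)\,d\rho_k^2$. The choice $\varphi_k=\operatorname{sign}\partial_kP$ makes it positive definite. This proves (b). ∎

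**Remark 1 (the case $c=0$).** Here $F$ is divisible by $H$. Step 2 gives $(b_{n-2})_z=0$, which is (3) with $P=-R=\operatorname{Re}b_{n-2}$ and $Q=\operatorname{Im}b_{n-2}$.

Part (b) is vacuous, because there are no hyperbolic points. At such a point, Step 3 would give $2n$ zeros of $w^{n+1}f_w$, which now has degree less than $2n$. Then $f_w\equiv0$, and (6) gives $X_kf=0$ for all $k$. The $X_k$ form a basis, so $\partial f/\partial a_0=0$, which is false.

**Remark 2 (choice of axes).** A rotation of the $(x,y)$-plane turns (1) into the same system with $c$ multiplied by a number of modulus one. Since $c$ was arbitrary, any non-characteristic direction can serve as the $x$-axis. So the theorem covers every point with $n$ distinct real characteristic directions, including those where $A$ is singular in the original axes.

## 3. Degrees three and four

The proof of the main theorem is complete. This section shows that the remaining results of [BM], Theorems 3–7 there, also follow quickly from (4). I claim only brevity here. Complex potentials in these degrees appear in [KR, KPRS]. The zero-mean observation below is in [T, §3], and it replaces the closed-geodesic argument of [BM].

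Let $c_1=0$ and $c_2\ne0$, so that $c$ is imaginary for $n=3$ and real for $n=4$. Fix a lattice $\Gamma$. Call a real function $h$ *admissible* if $\Delta h>0$ and
$$h=\psi+a_{11}x^2+2a_{12}xy+a_{22}y^2,$$
where $\psi$ is smooth and $\Gamma$-periodic and the $a_{ij}$ are constants. Put
$$
\begin{aligned}
N_3(h)&=2(h_{xy}\Delta h)_x+(h_{xx}^2-h_{yy}^2)_y,\\
N_4(h)&=(h_{xy}h_{yy})_{yy}-(h_{xy}h_{xx})_{xx}+\tfrac12(h_{yy}^2-h_{xx}^2)_{xy}.
\end{aligned}
$$
Expanded in terms of $\psi$, the equations $N_3=0$ and $N_4=0$ are those of [BM, Theorems 3 and 4]. The potential used there is $nc_2/8$ times ours, which is immaterial because $N_3$ and $N_4$ are homogeneous.

By inspection, $N_4$ is the Euler–Lagrange expression of
$$L=\tfrac12h_{xy}(h_{yy}^2-h_{xx}^2).$$
This differs from the integrand of [BM, Theorem 6] by terms affine in the second derivatives of $\psi$. Their integral over the torus does not depend on $\psi$, so that theorem follows.

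**Corollary** ([BM, Theorems 3–5]). *Let $n=3$ or $4$. Every periodic solution of (1) satisfies*
$$\Lambda=h_{z\bar z},\qquad v=-h_{\bar z\bar z}\tag{7}$$
*for an admissible $h$ with $N_n(h)=0$. Conversely, for every such $h$ there is a solution of (1) on the plane satisfying (7), and every such solution is periodic.*

*Proof.* By the Poincaré lemma, (3) holds on the plane if and only if $(P,Q,R)=\frac12(h_{yy},-h_{xy},h_{xx})$ for some real $h$. This is (7). If $U$ is periodic, then $h$ has periodic Hessian, and so is admissible after subtracting a linear function.

Reality of $F$ means $b_{-j}=\Lambda^j\bar b_j$. Thus $U$ is equivalent to the data $(\Lambda,v)$ for $n=3$, and to $(\Lambda,v,b_0)$ with $b_0$ real for $n=4$. The left side of (4), divided by $w$, is real on $|w|^2=\Lambda$. So it suffices to impose the vanishing of the coefficients of $w^j$ in (4) with $j\ge1$. Apart from (5), one equation remains.

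For $n=3$ it is the coefficient of $w$:
$$(\Lambda\bar b_1)_z+(\Lambda b_1)_{\bar z}=0,\qquad b_1=3cv .$$
As $c$ is imaginary, this says $\operatorname{Im}(h_{z\bar z}h_{\bar z\bar z})_{\bar z}=0$. The left side is $N_3(h)/32$. For admissible $h$, the data $(\Lambda,v)$ are periodic by (7).

For $n=4$ it is the coefficient of $w^2$:
$$(b_0)_z+4c(\Lambda v_{\bar z}+2\Lambda_{\bar z}v)=0.$$
By (5) this can be written as
$$(b_0)_z=E,\qquad E:=2c\big[(v^2)_z-2(\Lambda v)_{\bar z}\big].$$
A real solution $b_0$ exists on the plane exactly when $E\,dz+\bar E\,d\bar z$ is closed, that is, when $\operatorname{Im}E_{\bar z}=0$. By (7),
$$\frac{E_{\bar z}}{2c}=(h_{\bar z\bar z}^2)_{z\bar z}+2(h_{z\bar z}h_{\bar z\bar z})_{\bar z\bar z}.$$
This is the Euler–Lagrange expression of $h_{z\bar z}h_{\bar z\bar z}^2$, and $\operatorname{Im}(h_{z\bar z}h_{\bar z\bar z}^2)=-L/8$. As $c$ is real, the condition is $N_4(h)=0$.

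For admissible $h$, the function $E$ is a sum of derivatives of periodic functions. So the gradient of $b_0$ is periodic with mean zero, and $b_0$ is periodic. ∎

**Formal solutions** ([BM, Theorem 7], by the symmetry argument given there). Take $\Gamma=2\pi\mathbb Z^2$ and $h=\psi+(x^2+y^2)/(4\varepsilon)$. Then $N_4(h)=0$ reads
$$D\psi=\varepsilon N_4(\psi),\qquad D=\partial_x^3\partial_y-\partial_x\partial_y^3 .$$
Call a smooth periodic function *symmetric* if it is invariant under the reflections in the two axes and the two diagonals. Both $D$ and $N_4$ change sign under each of these reflections.

Start from any symmetric $\psi_0\in\ker D$ and seek $\psi=\sum\varepsilon^k\psi_k$. Suppose $\psi_0,\dots,\psi_{k-1}$ are symmetric. Then the coefficient $G_k$ of $\varepsilon^{k-1}$ in $N_4(\psi)$ is odd under each reflection. Its Fourier coefficients therefore vanish at the frequencies $(l,m)$ with $lm(l^2-m^2)=0$.

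At all other frequencies, the symbol $lm(l^2-m^2)$ of $D$ is a nonzero integer, and it too is odd under each reflection. Dividing by it gives a smooth symmetric solution of $D\psi_k=G_k$, to which any symmetric element of $\ker D$ may be added. So the recursion continues indefinitely and gives a formal periodic solution.
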